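\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\MaxMin}{\mathsf{MaxMin}}
\newcommand{\Target}{\mathsf{Target}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}

\title{How Well Can an Efficient Learner Play\\ Against an Unknown Opponent?}
\author{Claude}
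\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a learner who commits to an algorithm for a repeated game, facing an opponent who has one of $k$ types, drawn from a known prior, and who responds optimally. Arunachaleswaran, Collina and Schneider gave efficient optimal algorithms for a learner who must be no-regret or who cares only about the worst type, and left open whether expected reward can be maximized efficiently. We show that it cannot, and we determine how much is lost. With nonnegative rewards, tailoring play to a single type earns a $1/k$ fraction of the optimum. If one-way functions exist, no polynomial-time learner guarantees a $k^{-1+\gamma}$ fraction for any $\gamma>0$. Assuming only $\NP\not\subseteq\BPP$, we rule out $k^{-1/2+\gamma}$. These bounds concern \emph{playing} well, and hold even though the opponent is computationally unbounded and may reveal solutions to hard problems as she plays. We also prove the conjecture of the same authors that the worst-type value is $\NP$-hard to compute. On the positive side, we adapt the schedule-and-fallback construction of Brown, Schneider and Vodrahalli so that every profitable deviation exposes a violated linear constraint. This gives an $\eps$-optimal algorithm in time $N^{O(\log N/\eps^2)}$ for games of size $N$, which is nearly tight for constant $\eps$ under the randomized exponential time hypothesis. It also gives a polynomial-time method that competes with the best fixed algorithm against a sequence of opponents.
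\end{abstract}

\section{Introduction}

Which algorithm should an agent choose to play a long repeated game on its behalf? A strategic opponent will study the algorithm and steer it toward the outcome she likes best, and a regret bound leaves her a wide range of outcomes to choose from \cite{DSS19,BSV23}. When her rewards are known, an optimal algorithm can be built efficiently \cite{CAK23}. More often they are known only up to a prior over $k$ types. This is the problem of \emph{learning to play against unknown opponents}, posed by Arunachaleswaran, Collina and Schneider \cite{ACS25}.

That work solves two variants in polynomial time: one in which the learner must have no regret, and one in which it maximizes its reward against the worst type. For the basic problem of maximizing expected reward, its algorithm is exponential in the smaller of $k$ and the size of the game. The authors show that a natural subproblem is $\NP$-hard, but this does not decide the matter. The same subproblem arises for the worst-type objective, where their learner avoids it by starting with an optimistic plan and letting the opponent expose the flaws. They ask whether this approach extends to expected reward, and they conjecture that the worst-type value is $\NP$-hard to compute. We answer the question and prove the conjecture.

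\subsection{Our results}

Throughout, $N$ bounds the number of types and the number of actions of each player.

\paragraph{Which outcomes can a learner target?} Our starting point is an idea of Brown, Schneider and Vodrahalli \cite{BSV23}. To optimize over learning algorithms, one optimizes over a polytope of outcomes, and then implements the chosen point by a fixed schedule, backed by a fallback algorithm in case the opponent departs from it. In Section~\ref{sec:target} we give a version in which the fallback caps the rewards of all $k$ types at once. It may be run on a point that has not been checked to be feasible. If the opponent then profits by departing, the learner obtains a linear constraint that the point violates.

\paragraph{How long does near-optimal commitment take?} In Section~\ref{sec:qptas} we use this construction to find an $\eps$-optimal algorithm in time $N^{O(\log N/\eps^2)}$. The previous worst-case bound was $(N/\eps)^{O(N)}$ \cite{ACS25}. For a small constant $\eps$, we show that time $N^{\widetilde\Omega(\log N)}$ is necessary under the randomized exponential time hypothesis (ETH).

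\paragraph{What can be achieved in polynomial time?} With nonnegative rewards, the learner can earn a $1/k$ fraction of the optimum by planning for one type and ignoring the rest. Our main result (Theorem~\ref{thm:main}) is that essentially nothing better is possible. If one-way functions exist, then for every $\gamma>0$, no learner running in time $\poly(N,1/\eps)$ guarantees a $k^{-1+\gamma}$ fraction of the optimum up to error $\eps$. Under the weaker assumption $\NP\not\subseteq\BPP$ we rule out a $k^{-1/2+\gamma}$ fraction, which already answers the question of \cite{ACS25} in the negative. We do not know whether the weaker assumption suffices for the tight bound. The same construction shows that the worst-type value is $\NP$-hard to approximate within any additive constant below $1$, for rewards in $\{0,1\}$.

\paragraph{Learning from a sequence of opponents.} In our hard games, each type shows the learner only the information that serves her own interest. In Section~\ref{sec:stream} we show that the obstacle disappears when the learner meets a new opponent in each of $E$ episodes and can remember what earlier ones revealed. A polynomial-time learner then has regret $O(N^3/\eps^2+N^{3/2}\sqrt E)$ against the best fixed algorithm in hindsight.

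\subsection{Related work}

The model and the description of algorithms by \emph{menus} come from \cite{ACS24,ACS25}, where a schedule with a fallback is also used for no-regret commitment. Such strategies go back to repeated games with incomplete information \cite{Bla56,AM95,Har85,Sha94}. Deciding approachability is hard \cite{MT09,ACS25}, and so is the related problem of signaling in zero-sum games \cite{BCKS16,Rub17}. One-shot Bayesian Stackelberg games are hard to approximate to within roughly a factor of $k$ \cite{LCM09}. None of these results excludes an efficient learner, as the two positive results of \cite{ACS25} illustrate. Other recent lower bounds concern the opponent's problem of exploiting a learner \cite{ADR25,SV26}, or several learners who must coordinate \cite{CFLW26}.

We borrow several techniques. Theorem~\ref{thm:qptas} uses the sparsification of \cite{Alt94}, applied to signaling in \cite{CCDEHT15}. Theorem~\ref{thm:eth} uses birthday repetition \cite{AIM14}, and both of our hardness constructions follow Rubinstein \cite{Rub17} in masking a witness so that it is spread over the prior. Lemma~\ref{lem:hidden} uses long codes, consistency graphs and random dispersers in the manner of \cite{BGS98,FGLSS96,Zuc96}. The paraboloid in Theorem~\ref{thm:main} is a relative of Behrend's sphere \cite{Beh46}, and the pruning of candidate lists is in the spirit of \cite{Siv99}. Theorem~\ref{thm:stream} runs gradient ascent over shrinking outer approximations, as in \cite{DFFPS25}.

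\subsection{Notation and preliminaries}

The \emph{optimizer} has action set $\A$, with $|\A|\ge2$, and the \emph{learner} has action set $\B$. The learner's reward is $u_B$. The optimizer has a private type $i\in[k]$, drawn from a prior $\pi$, and reward $u_i$. Rewards are rational numbers in $[-1,1]$ and extend linearly to distributions on $\A\times\B$. We write $u_\lambda=\sum_i\lambda_iu_i$ and $N=\max\{|\A|,|\B|,k\}$. Running times suppress polynomial factors in bit lengths.

In each of $T$ rounds the players simultaneously choose mixed strategies $\alpha_t$ and $\beta_t$, which are then observed. The optimizer knows the learner's algorithm $\LL$ and is computationally unbounded. Both players may adapt and randomize privately. An optimizer strategy induces the \emph{outcome} $\E[\frac1T\sum_t\alpha_t\otimes\beta_t]$, and the \emph{menu} of $\LL$ is the closure of the set of outcomes she can induce.

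A set $\M\subseteq\Delta(\A\times\B)$ is a \emph{valid menu} if it is closed and convex, and for each $\alpha$ it contains $\alpha\otimes\beta$ for some $\beta$. The menu of any algorithm is valid, since the optimizer can play $\alpha$ in every round. Conversely, every valid menu arises as a limit when $T\to\infty$ \cite{ACS24}. Following \cite{ACS25}, we set
\[
\Val^\eps(\M)=\sum_i\pi_i\max\Big\{u_B(\phi):\phi\in\M,\ u_i(\phi)\ge\max_{\phi'\in\M}u_i(\phi')-\eps\Big\},
\qquad \OPT=\sup_{\M\text{ valid}}\Val^0(\M),
\]
and we write $\Val^\eps(\LL)$ for the value of the menu of $\LL$. Near-ties are broken in the learner's favor, which only strengthens our lower bounds.

\begin{definition}[Solvers]
A \emph{solver} is a randomized program that receives a game and $\eps\in(0,1]$, chooses a horizon $T$, and plays the $T$ rounds, thereby defining an algorithm $\LL$. It is \emph{$\eps$-optimal} if $\Val^\eps(\LL)\ge\OPT-\eps$ in every game. It is \emph{$r$-approximate} if $\Val^\eps(\LL)\ge\OPT/r-\eps$ for every $\eps$ and every game with $u_B\ge0$. It is \emph{efficient} if its total running time is $\poly(N,1/\eps)$.
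\end{definition}

Thus an efficient solver has polynomial time per round and a polynomial horizon. Some bound on the horizon is needed, since otherwise an exhaustive search could be spread over the early rounds.

\section{Promises and targeted play}\label{sec:target}

We first replace algorithms by points of a convex set.

\begin{definition}[Assignments]
An \emph{assignment} is a tuple $z=(\phi_1,\dots,\phi_k)$ of outcomes with $u_i(\phi_j)\le u_i(\phi_i)$ for all $i,j$. Its \emph{promise} is the vector $c(z)$ with $c_i=u_i(\phi_i)$. A vector $c$ is \emph{enforceable} if for every $\alpha$ there is a $\beta$ with $u_i(\alpha,\beta)\le c_i$ for all $i$.
\end{definition}

Let $\val(\lambda)=\min_\beta\max_\alpha u_\lambda(\alpha,\beta)$. Applying the minimax theorem to $(\beta,\lambda)$ and then to $(\alpha,\beta)$ gives
\begin{equation}\label{eq:enf}
c\text{ is enforceable}\iff\lambda\cdot c\ge\val(\lambda)\text{ for all }\lambda\in\Delta([k]).
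\end{equation}

\begin{proposition}[\cite{ACS25}]\label{prop:lp}
$\OPT$ is the maximum of $\sum_i\pi_iu_B(\phi_i)$ over assignments with an enforceable promise.
\end{proposition}
\begin{proof}
The outcomes that the types select from a valid menu form such an assignment. Conversely, given such an assignment, the menu $\{\phi:u_i(\phi)\le c_i\text{ for all }i\}$ is valid, and $\phi_i$ is a best response in it for type $i$.
\end{proof}

Let $z$ be any assignment, let $c=c(z)$, and put $\eta=\eps/4$. The algorithm $\Target(z)$ has three phases.
\begin{enumerate}
\item \emph{Report.} In the first $\lceil\log_2k\rceil$ rounds, the optimizer spells out a type $j$ using two designated actions. The learner plays a fixed action.
\item \emph{Schedule.} At step $\tau$ of this phase, the players are to play the pair $(a,b)$ that maximizes $\tau\phi_j(a,b)$ minus the number of its earlier plays in the phase, with ties broken lexicographically.
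\item \emph{Fallback.} After the first departure from the above, the learner sets $R=0\in\mathbb R^k$ and repeats the following. Let $\lambda$ be proportional to the positive part $R^+$, or uniform if $R^+=0$. Round it to a distribution $\tilde\lambda$ whose entries are multiples of $1/\lceil2k/\eta\rceil$, with $\|\lambda-\tilde\lambda\|_1\le\eta/2$. Play a $\beta$ attaining $\val(\tilde\lambda)$. If $\val(\tilde\lambda)>\tilde\lambda\cdot c+\eta$, record $\tilde\lambda$ as a \emph{certificate}. After observing $\alpha$, add $u_i(\alpha,\beta)-c_i-2\eta$ to each $R_i$.
\end{enumerate}
An optimizer \emph{obeys} if she reports her true type and follows the schedule.

\begin{theorem}\label{thm:target}
For any assignment $z$ and any $T\ge64N^2/\eta^2$, the algorithm $\Target(z)$ runs in time $\poly(N,T)$ and satisfies the following.
\begin{enumerate}
\item If type $i$ obeys, the outcome is within $\ell_1$ distance $4N^2/T\le\eta$ of $\phi_i$.
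\item In any play that produces no certificate, type $i$ has average reward at most $c_i+3\eta$. She therefore gains at most $\eps$ over obeying.
\item If $c+\eta\one$ is enforceable, no certificate is ever produced, and $\Val^\eps(\Target(z))\ge\sum_i\pi_iu_B(\phi_i)-\eta$.
\end{enumerate}
\end{theorem}

The fallback is Blackwell's strategy \cite{Bla56}, and the proof is in Appendix~\ref{app:target}. Since every assignment can be run efficiently, the whole difficulty lies in choosing a promise that can be enforced.

\section{Near-optimal commitment in quasi-polynomial time}\label{sec:qptas}

By Theorem~\ref{thm:target}, a promise only has to be enforceable up to error $\eta$. It therefore suffices to test it against sparse strategies.

\begin{theorem}\label{thm:qptas}
There is a deterministic $\eps$-optimal solver with horizon $O(N^2/\eps^2)$ and running time $N^{O(\log N/\eps^2)}$.
\end{theorem}
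\begin{proof}
Let $s=\lceil2\ln(4N^2)/\eta^2\rceil$, and let $\A_s$ be the set of uniform distributions on multisets of $s$ optimizer actions. Use a linear program to maximize $\sum_i\pi_iu_B(\phi_i)$ over assignments $z$ and responses $(\beta_{\hat\alpha})_{\hat\alpha\in\A_s}$, subject to $u_i(\hat\alpha,\beta_{\hat\alpha})\le c_i(z)$ for all $i$ and $\hat\alpha$. This program has size $N^{O(s)}$, and its value is at least $\OPT$ by Proposition~\ref{prop:lp}.

Given any $\alpha$, let $\hat\alpha$ be the empirical distribution of $s$ samples from it. By Hoeffding's inequality, $|u_i(\hat\alpha,b)-u_i(\alpha,b)|\le\eta$ for all $i$ and $b$ with probability at least $1-2N^2e^{-s\eta^2/2}>0$. Hence $c(z)+\eta\one$ is enforceable, and we run $\Target(z)$.
\end{proof}

For constant $\eps$, this running time is close to the best possible. We use randomized ETH in its sparse form \cite{IPZ01}: no bounded-error algorithm decides 3SAT with $n$ clauses in time $2^{o(n)}$.

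\begin{theorem}\label{thm:eth}
There are constants $\eps,C>0$ such that, under randomized ETH, no $\eps$-optimal solver runs in time $N^{\log N/(\log\log N)^C}$.
\end{theorem}

The proof, in Appendix~\ref{app:eth}, gives the optimizer a \emph{probe} action, in response to which the learner must choose between punishing two groups of types. The first group is worth punishing exactly when it has no better deviation elsewhere in the game, and such a deviation exists exactly when a given formula is satisfiable. The learner's response to the probe therefore decides the formula.

\section{Limits of efficient commitment}\label{sec:hard}

We now turn to polynomial time. There is a simple baseline.

\begin{proposition}\label{prop:k}
There is an efficient $k$-approximate solver.
\end{proposition}
\begin{proof}
Let $L_i=\max\{u_B(\phi):u_i(\phi)\ge\val(e_i)\}$, where $e_i$ is the point mass on type $i$. By \eqref{eq:enf} and Proposition~\ref{prop:lp}, $\OPT\le\sum_i\pi_iL_i$. Choose $i$ to maximize $\pi_iL_i$, and run $\Target$ on the corresponding outcome as though $i$ were the only type. That type yields at least $L_i-\eta$, and every other type yields at least $0$.
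\end{proof}

\begin{theorem}\label{thm:main}
Let $\gamma>0$ be any constant.
\begin{enumerate}
\item If one-way functions exist, no efficient solver is $k^{1-\gamma}$-approximate.
\item If $\NP\not\subseteq\BPP$, no efficient solver is $k^{1/2-\gamma}$-approximate.
\end{enumerate}
Both statements hold even when $u_B$ equals $1$ on one optimizer action and $0$ on all others.
\end{theorem}

In particular, unless $\NP\subseteq\BPP$, no solver is $\eps$-optimal in time $\poly(N,1/\eps)$.

\subsection{Games with hidden constraints}

Both parts rest on one construction. Types are grouped into \emph{sites}, and the learner is rewarded when the optimizer plays a special action, \emph{comply}. To keep the types at a site compliant, the learner must be able to punish them for every deviation. We attach a formula to each of polynomially many sets of sites. A satisfying assignment gives the optimizer a deviation against which only a few sites of that set can be punished.

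\begin{lemma}\label{lem:hidden}
For each $\gamma\in(0,1)$ there is a constant $C$ such that the following holds for all large $G$. Let $X$ be a set of $G$ sites, and let $\F$ be an indexed family of subsets of $X$. Suppose each $Q\in\F$ comes with a 3CNF formula $\psi_Q$ of size at most $G^{1/C}$, and call $Q$ \emph{active} if $\psi_Q$ is satisfiable. Put $W=\lfloor G^\gamma\rfloor$.

In randomized time $\poly(G,|\F|)$ one can build a game in which $u_B$ is the indicator of \emph{comply}, each learner action \emph{accuses} one site, and the number of types depends only on $G$ and satisfies $G\le k\le G^{1+\gamma}$. This game has two properties.
\begin{enumerate}
\item Except with probability $2|\F|2^{-W/2}$, we have $G\cdot\OPT\ge|S|$ for every $S\subseteq X$ that meets each active set in at most one site.
\item Given a satisfying assignment of $\psi_Q$, one can efficiently run an optimizer strategy called the \emph{attack on $Q$}. For any algorithm $\LL$, let $p_Q(x)$ be the probability that $\LL$ accuses $x$ in a uniformly random round of this attack. If each site $x$ lies in an active set $Q_x$, then for $\eps=N^{-3}$,
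\[
G\cdot\Val^\eps(\LL)\le2+W\sum_{x\in X}p_{Q_x}(x).
\]
\end{enumerate}
\end{lemma}

We prove the lemma in Appendix~\ref{app:hidden}. Note that during an attack the learner may well be able to read off the witness. This does not help it find witnesses for the other sets.

\subsection{Hardness for expected reward}

We sketch the first part of Theorem~\ref{thm:main}; both parts are proved in Appendix~\ref{app:main}. The sites are the points of a grid. The set $S$ of sites worth targeting is a paraboloid, shifted by a secret affine function, and it contains a $G^{-\gamma}$ fraction of all sites or more. Its tangent hyperplanes and its complement are active, and a pseudorandom generator hides which sets these are.

Each tangent hyperplane meets $S$ only at its point of tangency, so a learner who knew $S$ could keep all of $S$ compliant. Against an efficient learner, each site of $S$ attacks on its own tangent hyperplane. The learner sees a uniformly random hyperplane, and every point of it is equally likely to be the point of tangency. It therefore almost never accuses the right site.

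\subsection{Hardness of the worst-type value}

Let $\MaxMin$ be defined like $\OPT$, with a minimum over types in place of the average under $\pi$. An efficient learner can approach this value \cite{ACS25}. Nevertheless, as conjectured there, the value is hard to compute.

\begin{theorem}\label{thm:maximin}
For every constant $\delta>0$, it is $\NP$-hard to distinguish $\MaxMin=1$ from $\MaxMin\le\delta$ in games with $u_B\in\{0,1\}$.
\end{theorem}

The proof, in Appendix~\ref{app:maximin}, is a deterministic instance of the construction behind Lemma~\ref{lem:hidden}.

\section{Learning to commit from a sequence of opponents}\label{sec:stream}

Suppose the learner plays $E$ episodes, each against a new optimizer whose type $i_e$ is chosen arbitrarily. The learner announces an algorithm $\Target(z_e)$ at the start of episode $e$, and each optimizer cares only about her own episode. We assume that she obeys unless she can gain more than $\eps$ over obeying. Otherwise she plays any deterministic strategy that gains more than $\eps$.

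\begin{theorem}\label{thm:stream}
Let each episode last $T\ge\max\{64N^2/\eta^2,N^2\sqrt E\}$ rounds. There is a learner running in time $\poly(N,T,E)$ whose average rewards $y_1,\dots,y_E$ in the episodes satisfy the following. For every valid menu, with $\phi^*_i$ the outcome that type $i$ selects from it,
\[
\sum_{e=1}^Eu_B(\phi^*_{i_e})-\sum_{e=1}^Ey_e=O\big(N^3/\eps^2+N^{3/2}\sqrt E\big).
\]
\end{theorem}

If the types are drawn independently from $\pi$, the learner's expected average reward thus approaches $\OPT$ at a polynomial rate, even when $\pi$ is unknown. By Theorem~\ref{thm:target}, each episode supplies either a type or a certificate. We use the former for a gradient step and the latter as a cutting plane. A single potential function accounts for both (Appendix~\ref{app:stream}).

\appendix

\section{Proof of Theorem \ref{thm:target}}\label{app:target}

\begin{proof}
At each step of the schedule, the quantities being maximized sum to $1$, so the chosen one is positive. Hence after $\tau$ steps no pair has been played more than $\tau\phi_j(a,b)+1$ times. The counts sum to $\tau$, so they are within $\ell_1$ distance $2N^2$ of $\tau\phi_j$. The report adds at most $2N$ to this distance, which proves the first statement.

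For the second, consider a fallback round without a certificate. Then $u_{\tilde\lambda}(\alpha,\beta)\le\tilde\lambda\cdot c+\eta$. Since $|u_i-c_i|\le2$, it follows that $u_\lambda(\alpha,\beta)\le\lambda\cdot c+2\eta$. The increment $d$ of $R$ therefore satisfies $\langle R^+,d\rangle\le0$, and
\[
\|(R+d)^+\|_2^2\le\|R^++d\|_2^2\le\|R^+\|_2^2+9k.
\]
So $R_i\le3\sqrt{NT}$ at the end.

Now sum $u_i-c_i$ over all rounds. The report contributes at most $2N$. The schedule contributes at most $2N^2$, because $u_i(\phi_j)\le c_i$. The round of departure contributes at most $2$, and the fallback at most $2\eta T+3\sqrt{NT}$. The total is at most $2\eta T+6N^2+3\sqrt{NT}\le3\eta T$. Obeying earns at least $c_i-\eta$, so the gain is at most $4\eta=\eps$.

If $c+\eta\one$ is enforceable, \eqref{eq:enf} excludes certificates. Obeying is then an $\eps$-best response for every type, which gives the third statement. Each round solves one linear program, whose size is polynomial because $\tilde\lambda$ is rounded.
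\end{proof}

\section{Proof of Theorem \ref{thm:eth}}\label{app:eth}

We use the quasi-linear PCP theorem \cite{Din07} with bounded occurrences \cite{PY91}. There are constants $d,\gamma_0>0$ and a polynomial-time reduction from 3CNF formulas with $n_0$ clauses to 3CNF formulas $\psi$ with $n=n_0(\log n_0)^{O(1)}$ variables, each in at most $d$ clauses, with the following property. If the input is satisfiable, so is $\psi$. Otherwise every assignment violates at least $\gamma_0n$ clauses. Adding unused variables and reducing $\gamma_0$, we may assume that $n=P^2$ for an integer $P$.

\begin{proof}
\emph{The core game.} Write each variable as the XOR of two \emph{shares}. Split the first shares into $P$ \emph{classes} of size $P$, and likewise the second shares. A clause meets at most $6$ classes, and a class meets at most $dP$ clauses. Greedy coloring therefore splits the clauses into $q=6dP$ \emph{blocks}, such that clauses in one block meet disjoint classes. In particular, a block has at most $2P$ clauses.

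A core type is a pair $t=(s,\sigma)$, where $s$ is a class and $\sigma$ assigns values to its shares. A core action is a pair $(j,f)$, where $j$ is a block and $f$ assigns values to the shares of its clauses so as to satisfy them. The two \emph{conflict} if they disagree on a share. The learner picks a set $I$ of classes and a set $J$ of blocks, and the type receives
\[
w=-\tfrac13\Big(\one[\text{conflict}]+\one[s\in I]-\tfrac{|I|}{2P}+\one[j\in J]-\tfrac{|J|}{q}\Big)\in[-1,1].
\]
Let $\lambda$ and $\alpha$ be distributions on core types and core actions. Let $d_1$ and $d_2$ be the total variation distances of their marginals on $s$ and $j$ from uniform. Then
\[
\min_{I,J}\E w=-\tfrac13\big(\Pr[\text{conflict}]+d_1+d_2\big)\le0.
\]

Suppose $\psi$ is unsatisfiable. Make both marginals uniform, keeping the conditional distributions of $\sigma$ and $f$ (chosen arbitrarily where undefined). This raises the conflict probability by at most $d_1+d_2$. Now fix any one $\sigma$ for each class and one $f$ for each block. The $\sigma$'s define an assignment that violates at least $\gamma_0n$ clauses. Each violated clause gives a conflicting pair $(s,j)$, and distinct clauses give distinct pairs. By averaging,
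\[
\Pr[\text{conflict}]+d_1+d_2\ge\frac{\gamma_0n}{2Pq}=\frac{\gamma_0}{12d}.
\]
Put $\Delta=\gamma_0/(36d)$. By the minimax theorem, against any $\alpha$ the learner can hold all core types to at most $0$, and to at most $-\Delta$ if $\psi$ is unsatisfiable.

Suppose instead that $\psi$ is satisfiable, and let $\omega$ be a uniformly random sharing of a satisfying assignment. Let $\lambda_\omega$ and $\alpha_\omega$ choose a uniform class and a uniform block, and assign values according to $\omega$. Then $\E w=0$ for every learner action. Moreover $\E_\omega\lambda_\omega$ is uniform on the core types, since no class contains both shares of a variable.

\emph{The full game.} The core types have total prior mass $2/3$, spread uniformly. A further type $0$ has mass $1/3$. The learner chooses $(I,J)$ together with $x\in\{0,1\}$ and $y\in\{-1,1\}$. Rewards are as follows.
\begin{center}
\begin{tabular}{lccc}
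\toprule
Optimizer action & Core type & Type $0$ & Learner\\
\midrule
core action & $w$ & $-1$ & $-1$\\
probe & $-(1-x)\Delta$ & $-x\Delta$ & $-1$\\
deal & $y$ & $-1$ & $-y$\\
deal$_0$ & $-1$ & $y$ & $-y$\\
\bottomrule
\end{tabular}
\end{center}
Fix $x$, and consider promising $-(1-x)\Delta$ to the core types and $-x\Delta$ to type $0$. Each promise is delivered through the corresponding deal, with the appropriate mean of $y$. This is an assignment. Its promise is enforceable when $x=1$, and also when $x=0$ if $\psi$ is unsatisfiable: the learner plays this $x$, sets $y=-1$, and responds as above to the core part of $\alpha$. By Proposition~\ref{prop:lp}, $\OPT\ge\Delta/3$ always, and $\OPT\ge2\Delta/3$ if $\psi$ is unsatisfiable.

Let $\LL$ be $\eps$-optimal, and let $c_i$ be the largest reward of type $i$ on its menu. Since $u_B\le-u_i$ pointwise, $\Val^\eps(\LL)\le\eps-\sum_i\pi_ic_i$. Let $p$ be the probability that $x=1$ in a uniformly random round when the optimizer always probes. Then $c_0\ge-p\Delta$, and $c_t\ge-(1-p)\Delta$ for every core type $t$.
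\begin{itemize}
\item If $\psi$ is unsatisfiable, then $\frac23\Delta-\eps\le\eps+\frac23(1-p)\Delta+\frac13p\Delta$. Hence $p\le6\eps/\Delta$.
\item If $\psi$ is satisfiable, always playing $\alpha_\omega$ shows that $\sum_t\lambda_\omega(t)c_t\ge0$. Averaging over $\omega$, the mean of $c_t$ over core types is nonnegative. Hence $\frac13\Delta-\eps\le\eps+\frac13p\Delta$, and $p\ge1-6\eps/\Delta$.
\end{itemize}
With $\eps=\Delta/18$, one run of the solver against the probe decides $\psi$ with error at most $1/3$. The game has size $N=2^{\Theta(\sqrt n)}$, so time $N^{\log N/(\log\log N)^C}$ is $2^{O(n/\log^Cn)}$. This is $2^{o(n_0)}$ for large $C$.
\end{proof}

\section{Proof of Lemma \ref{lem:hidden}}\label{app:hidden}

We use the hardness of label cover \cite{ALMSS98,Raz98}, in the regular form of \cite{Fei98}. For each $\xi>0$, there is a polynomial-time reduction that maps a 3CNF formula to a biregular bipartite graph $(U,V)$ of constant degree, with constant-size alphabets $\Sigma_U,\Sigma_V$ and a map $\kappa_{uv}:\Sigma_U\to\Sigma_V$ on each edge. A labeling satisfies the edge $uv$ if $\kappa_{uv}$ sends the label of $u$ to the label of $v$. A satisfying assignment efficiently yields a labeling that satisfies every edge. If the formula is unsatisfiable, no labeling satisfies more than a $\xi$ fraction of the edges. Taking disjoint copies of the graph preserves these properties.

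\subsection{Answers and positions}

An \emph{answer} at $u\in U$ consists of a label $a\in\Sigma_U$ and a mask bit $\omega_v$ for each neighbor $v$ of $u$. A \emph{position} is a pair $(v,h)$ with $v\in V$ and $h:\Sigma_V\to\{0,1\}$. If $v$ is a neighbor of $u$, the answer \emph{predicts} the bit $h(\kappa_{uv}(a))\oplus\omega_v$ at $(v,h)$. Given a collection of answers, a position is \emph{unanimous} if no two of them predict different bits there.

\begin{claim}\label{cl:unanimous}
For each $\rho>0$ there is a $\xi>0$ with the following property. If the formula is unsatisfiable, and one answer is given at each vertex of a set $U'$ with $|U'|\ge(1-\xi)|U|$, then at most a $\rho$ fraction of the positions are unanimous.
\end{claim}
\begin{proof}
Fix an integer $L$. By biregularity, at most a $2\xi$ fraction of the vertices $v$ have more than half of their neighbors outside $U'$. Among the others, consider those that receive fewer than $L$ distinct projected labels $\kappa_{uv}(a)$. Giving each such vertex its most frequent projected label satisfies at least a $1/(2L)$ fraction of its edges. These vertices therefore form at most a $2L\xi$ fraction of $V$.

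Every remaining vertex receives $L$ distinct labels. For uniformly random $h$, the corresponding $L$ predictions are independent uniform bits, whatever the masks. They agree with probability $2^{1-L}$. The unanimous fraction is thus at most $2\xi+2L\xi+2^{1-L}$. Choose $L$ large, and then $\xi$ small.
\end{proof}

\subsection{Sampling tuples}

Let $\rho=2^{-1-2/\gamma}$, take $\xi$ from Claim~\ref{cl:unanimous}, and set
\[
D=\lceil\tfrac\gamma2\log_2G\rceil,\qquad W'=W,\qquad G'=2|\F|WG,\qquad D'=\lceil\xi^{-1}\ln G'\rceil.
\]
For each $Q\in\F$, form $2D$ disjoint copies of the label cover instance of $\psi_Q$, so that $|V|\ge2D$. If $C$ is large enough, then $|U|$ and the number of positions are both at most $W/3$.

For each $Q$, we independently draw two lists. To each site $x$ we attach a \emph{site tuple} of $D$ positions, each uniform among the positions whose vertex has not yet been used in that tuple. To each $j\in[G']$ we attach an \emph{action tuple} of $D'$ independent uniform vertices of $U$. We need two properties.
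\begin{itemize}
\item[(T1)] Any set consisting of at most a $\rho$ fraction of the positions contains the tuples of fewer than $W$ sites.
\item[(T2)] The action tuples of any $W'$ indices together cover at least a $1-\xi$ fraction of $U$.
\end{itemize}
For (T1), fix such a set. At least half of the positions are available at each draw, so a site tuple lies in the set with probability at most $(2\rho)^D\le1/G$. The probability that $W$ tuples do so is at most $\binom GWG^{-W}\le1/W!\le2^{1-W}$. A union bound over at most $2^{W/3}$ sets gives failure probability at most $2^{-W/2}$.

For (T2), an action tuple lies in a fixed subset of $U$ of density below $1-\xi$ with probability at most $(1-\xi)^{D'}\le1/G'$, and the same calculation applies. Both properties therefore hold for every $Q$, except with probability $2|\F|2^{-W/2}$.

\subsection{The game}

The types are the pairs $(x,\sigma)\in X\times\{0,1\}^D$, with the uniform prior. Thus $k=2^DG\le G^{1+\gamma}$.

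The optimizer's actions are \emph{comply} and the \emph{deviations} $(Q,j,f)$, where $f$ gives one answer at each vertex in the $j$th action tuple for $Q$. There are $2^{O(D')}$ choices of $f$, so $|\A|=\poly(G,|\F|)$. The deviation \emph{conflicts} with the type $(x,\sigma)$ in either of two cases:
\begin{itemize}
\item $x\notin Q$; or
\item for some $s\in[D]$, an answer in $f$ predicts a bit other than $\sigma_s$ at the $s$th position of the tuple of $x$ for $Q$.
\end{itemize}

A learner action is a triple $(x^\circ,Q^\circ,j^\circ)$, and it accuses $x^\circ$. The learner receives $1$ on \emph{comply} and $0$ otherwise. Each type has \emph{loss} $1$ on \emph{comply}. On a deviation her loss is
\[
\ell_{x,\sigma}=W\cdot\one[x=x^\circ]+2|\F|W'\cdot\one[(Q,j)=(Q^\circ,j^\circ)]+2|\A|\cdot\one[\text{conflict}].
\]
Since $|\A|\ge G'$, losses lie in $[0,4|\A|]$, and we set $u_{x,\sigma}=-\ell_{x,\sigma}/(4|\A|)$. As losses are nonnegative,
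\begin{equation}\label{eq:cap}
u_B(\phi)\le\ell_{x,\sigma}(\phi)\qquad\text{for every outcome $\phi$ and every type $(x,\sigma)$.}
\end{equation}

\begin{claim}\label{cl:enforce}
Assume (T1) and (T2), and let $S$ meet each active set in at most one site. Then there is a valid menu on which \emph{comply} is a best response for every type whose site is in $S$.
\end{claim}
\begin{proof}
Let $\M$ be the set of outcomes in which all these types have loss at least $1$. It is closed and convex. It contains the outcomes supported on \emph{comply}, where the loss is exactly $1$. It remains to find, for each $\alpha$, a response $\beta$ with $\alpha\otimes\beta\in\M$. Since \emph{comply} has loss $1$ against every $\beta$, we may assume that $\alpha$ is supported on deviations.

If some pair $(Q,j)$ has probability at least $1/(2|\F|W')$, the learner names it as $(Q^\circ,j^\circ)$, and every type has loss at least $1$. Suppose there is no such pair. Call a deviation \emph{heavy} if its probability is at least $1/(2|\A|)$. Heavy deviations carry at least half of the mass, so they involve more than $|\F|W'$ pairs $(Q,j)$. Hence some $Q$ appears in heavy deviations with at least $W'$ different indices $j$.

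Any type that conflicts with one of these heavy deviations for $Q$ has loss at least $1$. Let $S'$ be the set of sites in $S$ that have a type conflicting with none of them. We show that $|S'|\le W$.
\begin{itemize}
\item If $Q$ is active, then $S'\subseteq S\cap Q$, so $|S'|\le1$.
\item If $Q$ is inactive, then by (T2) these deviations supply answers at a $1-\xi$ fraction of $U$ or more. Keep one answer at each such vertex. Every position in the tuple of a site in $S'$ is unanimous for these answers. By Claim~\ref{cl:unanimous} and (T1), $|S'|<W$.
\end{itemize}
The learner accuses a uniformly random site of $S'$, or any site if $S'$ is empty. This gives every type with a site in $S'$ a loss of at least $W/|S'|\ge1$.
\end{proof}

Since $u_B\ge0$, Claim~\ref{cl:enforce} gives $\OPT\ge|S|/G$. This is the first part of the lemma.

For the second part, let $Q$ be active, and fix a labeling that satisfies every edge. Given masks $\omega\in\{0,1\}^V$, let $\alpha_\omega$ choose $j\in[G']$ uniformly and play $(Q,j,f)$, where $f$ follows the labeling and $\omega$. The \emph{attack on $Q$} draws $\omega$ uniformly once, and plays $\alpha_\omega$ in every round.

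\begin{claim}\label{cl:attack}
Let $\M$ be a valid menu, and for each $\omega$ let $\beta_\omega$ satisfy $\alpha_\omega\otimes\beta_\omega\in\M$. Let $p(x)$ be the probability that $\beta_\omega$ accuses $x$ when $\omega$ is uniform. Then for every $x\in Q$,
\[
2^{-D}\sum_\sigma\min_{\phi\in\M}\ell_{x,\sigma}(\phi)\le Wp(x)+\frac{2|\F|W'}{G'}.
\]
\end{claim}
\begin{proof}
Let $\sigma_\omega\in\{0,1\}^D$ list the bits $h(\text{label of }v)\oplus\omega_v$ over the positions $(v,h)$ in the tuple of $x$. These positions have distinct vertices, so $\sigma_\omega$ is uniformly distributed. The type $(x,\sigma_\omega)$ conflicts with no deviation in the support of $\alpha_\omega$. Her loss at $\alpha_\omega\otimes\beta_\omega$ is therefore at most $W\Pr_{\beta_\omega}[x^\circ=x]+2|\F|W'/G'$. Take the expectation over $\omega$.
\end{proof}

Apply Claim~\ref{cl:attack} to the menu of $\LL$, taking $\beta_\omega$ to be its expected average response when $\alpha_\omega$ is played in every round. Then $p=p_Q$, and the last term equals $1/G$. An $\eps$-best response has loss within $4|\A|\eps$ of the minimum, and $4|\A|\eps\le1/G$ for $\eps=N^{-3}$. By \eqref{eq:cap}, the learner's mean reward from the types at site $x$ is at most $Wp_{Q_x}(x)+2/G$. Summing over $x$ completes the proof. \qed

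\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Fix a small constant $\gamma>0$, and take $C$ from Lemma~\ref{lem:hidden}. We exclude the ratios $k^{1-4\gamma}$ and $k^{1/2-2\gamma}$, which suffices because $\gamma$ is arbitrary. We run the solver with $\eps=N^{-3}\le1/G$. An efficient $r$-approximate solver then takes time $\poly(N)$ and satisfies
\begin{equation}\label{eq:guar}
G\cdot\Val^\eps(\LL)\ge G\cdot\OPT/r-1.
\end{equation}

\subsection{The tight bound}

If one-way functions exist, there is a pseudorandom generator $\mathsf{PRG}:\{0,1\}^n\to\{0,1\}^{2n}$ \cite{HILL99}. By the usual hybrid argument, polynomially many independent outputs are indistinguishable from uniform strings in randomized polynomial time.

\paragraph{The sets.} Let $m=\lceil2/\gamma\rceil$. Let $M$ be a sufficiently large fixed power of $n$, and put $q=mM^2$. The sites are $X=[M]^m\times\mathbb Z_q$. Then $G=qM^m$, and $M^m\ge G^{1-\gamma}$ for large $n$. For each affine function $g$ in $m$ variables with coefficients in $\mathbb Z_q$, define
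\[
H_g=\{(y,g(y)):y\in[M]^m\},\qquad P_g=\{(y,\,g(y)+\|y\|_2^2):y\in[M]^m\}.
\]
Let $\F$ consist of all the sets $H_g$ and $X\setminus P_g$. Then $|\F|=2q^{m+1}=\poly(n)$.

For $t\in[M]^m$, let $g_t(y)=g(y)+2\langle t,y\rangle-\|t\|_2^2$, which is again affine. We have
\[
g(y)+\|y\|_2^2-g_t(y)=\|y-t\|_2^2,
\]
and the right side is an integer in $[0,q)$. Hence $H_{g_t}\cap P_g$ consists of the single site $x_t=(t,g_t(t))$.

\paragraph{The random game.} Draw $g$ uniformly. The \emph{planted} sets are $X\setminus P_g$ and $H_{g_t}$ for $t\in[M]^m$. To each planted set $Q$, attach an independent string $\zeta_Q=\mathsf{PRG}(s_Q)$ with a uniform seed $s_Q$. To every other set, attach an independent uniform string $\zeta_Q\in\{0,1\}^{2n}$. Let $\psi_Q$ be a 3CNF formula expressing that $\zeta_Q$ has a preimage, so that a preimage efficiently gives a satisfying assignment. By the choice of $M$, it has size at most $G^{1/C}$. Build the game of Lemma~\ref{lem:hidden}.

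Except with probability $|\F|2^{-n}$, only the planted sets are active. The set $P_g$ meets each of them in at most one site. Hence $G\cdot\OPT\ge M^m$ with probability $1-o(1)$.

Now apply the second part of the lemma, assigning $H_{g_t}$ to the site $x_t$ and $X\setminus P_g$ to all other sites. The accusation probabilities in the attack on $X\setminus P_g$ sum to at most $1$. So
\begin{equation}\label{eq:upper}
G\cdot\Val^\eps(\LL)\le2+W+WM^m\bar p,\qquad\text{where }\bar p=M^{-m}\sum_tp_{H_{g_t}}(x_t).
\end{equation}

\paragraph{The point of tangency is hidden.} Consider the following polynomial-time experiment. Draw the random game, and draw $t$ uniformly. Run the solver against the attack on $H_{g_t}$, using the seed of that set. Sample the learner's action in a uniformly random round, and declare success if it accuses $x_t$. The success probability is $\E\bar p$.

Modify the experiment by giving uniform strings to all planted sets other than $H_{g_t}$. The experiment never uses their seeds, so by pseudorandomness the success probability changes negligibly. In the modified experiment, the game and the attack depend on $(g,t)$ only through $g_t$. For each fixed $t$, the function $g_t$ is uniform, because $g$ is. So $t$ is independent of everything the solver sees. Success requires naming $t$, and therefore has probability at most $M^{-m}$. It follows that $\E\bar p\le2M^{-m}$ for large $n$.

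Combining \eqref{eq:guar} and \eqref{eq:upper} and taking expectations gives
\[
(1-o(1))M^m/r\le3+3W.
\]
Hence $r\ge G^{1-2\gamma}/7$ for large $n$. On the other hand, $k^{1-4\gamma}\le G^{(1+\gamma)(1-4\gamma)}\le G^{1-3\gamma}$. So no efficient solver is $k^{1-4\gamma}$-approximate. \qed

\subsection{The bound from worst-case hardness}

Suppose there is an efficient $r$-approximate solver with $r=k^{1/2-2\gamma}$. We show how to find, in randomized polynomial time, the satisfying assignment of a 3CNF formula $\psi$ that has exactly one. By \cite{VV86}, this implies $\NP\subseteq\BPP$.

Let $\psi$ have size $n$, and let $K=\poly(n)$ be a sufficiently large power of two. We may assume that $\psi$ has more than $\log_2K$ variables. Suppose we hold $K$ distinct strings $\zeta_1,\dots,\zeta_K$ of equal length, where $\zeta_{a^*}$ is a prefix of the satisfying assignment. We show how to discard three quarters of the strings while keeping $\zeta_{a^*}$.

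Let $X=[K]\times[K]$, so that $G=K^2$. The family $\F$ contains two kinds of sets.
\begin{itemize}
\item For each $b$, the column $C_b=[K]\times\{b\}$, with a trivial formula whose satisfying assignment we know.
\item For each $a$, the complement of the row $\{a\}\times[K]$, with a formula stating that $\psi$ is satisfied by an assignment beginning with $\zeta_a$.
\end{itemize}
The active sets are the columns and the complement of row $a^*$. Row $a^*$ meets each of them in at most one site. So in the game of Lemma~\ref{lem:hidden}, $G\cdot\OPT\ge K$ except with negligible probability.

Let $\bar p(a)=\frac1K\sum_bp_{C_b}(a,b)$, and note that $\sum_a\bar p(a)\le1$. Assign to each site of row $a^*$ its column, and to every other site the complement of that row. By the lemma and \eqref{eq:guar},
\[
K/r-1\le2+W+WK\,\bar p(a^*).
\]
Since $r\le G^{1/2-3\gamma/2}$, we have $K/r\ge G^{3\gamma/2}\ge12W$ for large $n$. Thus $\bar p(a^*)\ge8/K$.

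We can run the attacks on the columns ourselves. With polynomially many runs of the solver, we estimate every $\bar p(a)$ to within $2/K$, with negligible failure probability. Keep the strings whose estimate is at least $6/K$. These include $\zeta_{a^*}$. Each of them has $\bar p(a)\ge4/K$, so there are at most $K/4$.

To find the assignment, begin with all strings of length $\log_2K$. Prune the list as above, extend each survivor by one bit in both ways, and pad the list to $K$ distinct strings of the new length. After at most $n$ repetitions the strings are full assignments, and we test each one. \qed

\section{Proof of Theorem \ref{thm:maximin}}\label{app:maximin}

\begin{proof}
We may assume $\delta<1$. Given a 3CNF formula $\psi$, we use the game of Appendix~\ref{app:hidden} with $\rho=\delta/4$, making the following deterministic choices.

Let $X$ be the set of all positions, let $G=|X|$, and let $\F=\{X\}$ with formula $\psi$. Take $D=1$, let the tuple of each site be that site itself, and set $W=\lfloor\rho G\rfloor+1$. Choose a constant $D'$ with $(1-\xi)^{D'}\le\rho$. Use all $G'=|U|^{D'}$ action tuples, and set $W'=\lfloor\rho G'\rfloor+1$. Properties (T1) and (T2) then hold by counting. Take enough disjoint copies of the label cover instance that $1/G+2/G'\le\rho$. Normalize the losses by their maximum, which does not affect exact best responses. The proofs of Claims~\ref{cl:enforce} and~\ref{cl:attack} apply unchanged.

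If $\psi$ is unsatisfiable, no set is active, and Claim~\ref{cl:enforce} with $S=X$ gives $\MaxMin=1$. If $\psi$ is satisfiable, average Claim~\ref{cl:attack} over $x$. On any valid menu, some type has a best response with loss at most $W/G+2W'/G'\le4\rho=\delta$. By \eqref{eq:cap}, $\MaxMin\le\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:stream}}\label{app:stream}

\begin{proof}
The learner maintains a polytope $\mathcal K$, initially the set of all assignments, and a point $z_e\in\mathcal K$. It starts from any assignment, for instance one with all $\phi_i$ equal. Let
\[
h=\min\Big\{\frac{\eta^2}{4N^2},\ \frac1{\lceil\sqrt{NE}\rceil}\Big\}.
\]
In episode $e$ it runs $\Target(z_e)$. By Theorem~\ref{thm:target}, either the optimizer obeys or a certificate is produced.
\begin{itemize}
\item If she obeys and reports $i$, let $g_e$ equal $u_B$ in the $i$th block and $0$ elsewhere. Let $z_{e+1}$ be the Euclidean projection of $z_e+hg_e$ onto $\mathcal K$.
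\item Otherwise, take one certificate $\tilde\lambda$ and add the constraint $\tilde\lambda\cdot c(z)\ge\val(\tilde\lambda)$ to $\mathcal K$. Let $z_{e+1}$ be the projection of $z_e$ onto the new polytope.
\end{itemize}
Each projection is a convex quadratic program. Certificates have polynomially many bits, independently of $e$. So each projection applies an affine map with coefficients of polynomial length, and the bit length of $z_e$ grows only additively. The total running time is therefore polynomial.

Let $z^*=(\phi_1^*,\dots,\phi_k^*)$. Its promise is enforceable, so by \eqref{eq:enf} it always lies in $\mathcal K$. Put $\Phi_e=\|z_e-z^*\|_2^2$, so that $\Phi_1\le2k$. In an obedient episode, $\|g_e\|_2\le N$ gives
\[
\Phi_{e+1}\le\Phi_e-2h\langle g_e,z^*-z_e\rangle+h^2N^2.
\]
In any other episode, $z_e$ violates the new constraint by more than $\eta$. The normal vector of that constraint has length at most $N$, so the projection moves $z_e$ by at least $\eta/N$. Hence
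\[
\Phi_{e+1}\le\Phi_e-\eta^2/N^2\le\Phi_e-4h.
\]
Let $F$ be the number of episodes of the second kind. Summing these inequalities and dividing by $2h$,
\[
\sum_{e\text{ obedient}}\langle g_e,z^*-z_e\rangle+2F\le\frac kh+\frac{hN^2E}2=O\big(N^3/\eps^2+N^{3/2}\sqrt E\big).
\]
The regret in an obedient episode is at most $\langle g_e,z^*-z_e\rangle+4N^2/T$, and in any other episode it is at most $2$. Since $4N^2E/T\le4\sqrt E$, the theorem follows.
\end{proof}

\end{document}
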